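\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\pq}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\title{Counting Self-Dual, Rank-Symmetric and Smooth Bruhat Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Parabolic double cosets are rank-symmetric Bruhat intervals, and Browning showed that $S_n$ has $n!\,e^{O(n)}$ of them.
We show that $S_n$ has $n!^{2-o(1)}$ rank-symmetric intervals, and that the number of self-dual intervals is $n!^2\exp\big(-n\log n/(\log\log n)^{\Theta(1)}\big)$.
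Smoothness is much rarer: the number of smooth Richardson varieties is $n!^{\sigma+o(1)}$ for a constant $\sigma$ strictly between $1.29$ and $2$.
The bound $\sigma<2$ comes from a general theorem of Stanley--Wilf type for Bruhat intervals.
\end{abstract}
\tableofcontents

\section{Introduction}
An interval $[u,v]$ in the Bruhat order on $S_n$ is \textit{rank-symmetric} if its rank generating function is palindromic.
It is \textit{self-dual} if it is isomorphic to its order dual, and \textit{smooth} if its Richardson variety is smooth.
Each of the last two properties implies the first.
For lower intervals $[\id,v]$, all three are well understood.
Rank-symmetry is then equivalent to smoothness, and to $v$ avoiding the patterns $3412$ and $4231$ \cite{carrell,sandhya}.
Gaetz and Gao characterize self-duality by a longer list of patterns \cite{gaetz}.
In particular, only exponentially many lower intervals have any of these properties \cite{marcus}.

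Much less is known about general intervals.
Their total number is $i_n=n!^2\exp(-\Theta(\log^2n))$, by a theorem of Christo and Michelen \cite{christo}.
A natural supply of rank-symmetric intervals is given by the parabolic double cosets $W_IwW_J$ \cite{kobayashi}.
Billey, Konvalinka, Petersen, Slofstra, and Tenner began the enumeration of these cosets, and observed that they need not be self-dual \cite{billey}.
Browning \cite{browning} then proved that their number is
\[p_n\sim\frac{e^{-(\log2)^2/2}}{4(\log2)^2}\cdot\frac{n!}{(\log2)^{2n}}.\]
This leaves the underlying question of how common it is for a Bruhat interval to be symmetric.
(As I recall, Billey's lectures on \cite{billey} credit this question to Stanley. I do not know a printed source.)
The results above place the number of rank-symmetric intervals between $n!^{1+o(1)}$ and $n!^2$.
To my knowledge, the correct power of $n!$ was not known for any of the three properties.

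Let $d_n$, $r_n$, and $s_n$ count the self-dual, rank-symmetric, and smooth intervals in $S_n$.
Let $c_n$ be the largest number of pairwise isomorphic intervals in $S_n$.
We prove four theorems.
The first shows that self-dual intervals already attain the largest possible exponent, as do the copies of a single poset.
It also determines the second-order term up to a power of $\log\log n$.
\begin{theorem}
\label{thm:dual}
For all sufficiently large $n$, both $d_n$ and $c_n$ lie between
\[n!^2\exp\pq{-\frac{4n\log n}{\log\log n}}\qquad\text{and}\qquad n!^2\exp\pq{-\frac{n\log n}{(\log\log n)^{23}}}.\]
\end{theorem}
The second gives the exponent for rank-symmetric intervals, and shows that they still have density zero.
\begin{theorem}
\label{thm:rank}
We have $r_n=n!^{2-o(1)}$ and $r_n=O(i_n/\sqrt n)$.
\end{theorem}
The third shows that the equivalence of rank-symmetry and smoothness fails for almost all rank-symmetric intervals.
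It also shows that smooth intervals outnumber parabolic double cosets by a power of $n!$.
\begin{theorem}
\label{thm:smooth}
There is a constant $\sigma$ with $1.29<\sigma<2$ such that $s_n=n!^{\sigma+o(1)}$.
\end{theorem}
The fourth is the source of the bound $\sigma<2$.
An \textit{upper subinterval} of $[u,v]$ is an interval $[y,v]$ with $u\leq y\leq v$.
Forbidding one such subinterval, in the spirit of the interval pattern avoidance of Woo and Yong \cite{woo}, always costs a power of $n!$.
\begin{theorem}
\label{thm:avoid}
Let $Q$ be an interval in some symmetric group.
There exists $\delta>0$ such that, for all sufficiently large $n$ and all $u\in S_n$, at most $n!^{1-\delta}$ of the intervals $[u,v]$ have no upper subinterval isomorphic to $Q$.
\end{theorem}

Two ideas drive the proofs.
The lower bounds in section 3 use parabolic double cosets whose contingency tables consist of $0$'s and $1$'s.
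Such a coset is a direct product of smaller Bruhat orders, so the construction can be repeated inside each factor.
The model for this is the discovery by Ellenberg, Libedinsky, Plaza, Simental, and Williamson of Boolean intervals of rank $\frac12n\log_2n$ \cite{ellenberg}.
With enough factors, it costs almost nothing to match each factor with its dual.

The upper bounds in sections 4 and 5 run this recursion backwards.
We cut the positions into strips and reveal which values of $v$ go to which strip.
The problem then repeats itself inside each strip, so an exponential saving at one step is multiplied over all steps.
For self-duality, the saving comes from a rigidity property: once an isomorphism of intervals is known on a few inversions, it predicts more about $v$ than a random permutation will allow.

\section{Background}
We write $[n]=\{1,\ldots,n\}$, and use $\ell$ for the length function and $w_0$ for the longest permutation.
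We picture $w\in S_n$ as $n$ \textit{balls}, one with position $i$ (horizontal) and value $w(i)$ (vertical) for each $i$.
Let
\[N_w(i,j)=\#\{a\leq i:w(a)\leq j\}.\]
Then $u\leq v$ if and only if $N_u-N_v$ is everywhere nonnegative.
The interval $[w_0v,w_0u]$ is dual to $[u,v]$.
We also need the subword property, and the lifting property in the following form.
If $\tau$ is an adjacent transposition and $\tau v<v$, then
\begin{equation}
\label{eq:lift}
u\leq v\iff\tau u\leq v\iff\min(u,\tau u)\leq\tau v.
\end{equation}
The same holds for multiplication on the right.
These facts can be found in Chapter 2 of \cite{bjorner}.

For a set $I$ of adjacent transpositions, $W_I$ denotes the subgroup that it generates.
Each double coset $W_IwW_J$ is an interval.
If $w$ is its minimal element, then each of its elements has the form $xwy$ with $x\in W_I$, $y\in W_J$, and $\ell(xwy)=\ell(x)+\ell(w)+\ell(y)$.
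Each one-sided coset of $W_I$ is an interval isomorphic to $W_I$ \cite[Section 2]{billey}.

The orbits of $W_I$ on values and of $W_J$ on positions cut the picture of $w$ into cells.
The numbers of balls in the cells form the \textit{contingency table} of the double coset.
For fixed $I$ and $J$, this is a bijection between double cosets and nonnegative integer matrices whose row sums and column sums are the orbit sizes (see \cite[Section 2]{browning}).
\begin{definition}
The \textit{Bruhat graph} of $[u,v]$ has vertex set $[u,v]$, with an edge $x\to y$ whenever $x<y$ and $x^{-1}y$ is a transposition.
\end{definition}
\begin{theorem}[Dyer \cite{dyer}]
\label{thm:dyer}
Isomorphic Bruhat intervals have isomorphic directed Bruhat graphs.
\end{theorem}
The order on an interval is the transitive closure of its Bruhat graph, so an isomorphism of directed Bruhat graphs is also an isomorphism of posets.

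The Richardson variety of $[u,v]$ is the intersection of the Schubert variety $X_v$ and the opposite Schubert variety $X^u$ in the variety of complete flags in $\mathbb C^n$.
\begin{proposition}
\label{prop:smooth}
The interval $[u,v]$ is smooth if and only if every vertex $y$ of its Bruhat graph has out-degree $\ell(v)-\ell(y)$ and in-degree $\ell(y)-\ell(u)$.
Consequently, an interval isomorphic to a product of smooth intervals is smooth.
\end{proposition}
\begin{proof}
Smoothness can be checked at the torus-fixed points $y\in[u,v]$.
The variety $X_v\cap X^u$ is smooth at $y$ if and only if both $X_v$ and $X^u$ are \cite{coskun,knutson}.
The tangent space to $X_v$ at $y$ has dimension equal to the number of transpositions $t$ with $yt\leq v$ \cite{seshadri}.
Exactly $\ell(y)$ of these have $yt<y$, so $X_v$ is smooth at $y$ if and only if $y$ has out-degree $\ell(v)-\ell(y)$.
Multiplying by $w_0$ gives the statement for $X^u$.

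A product of intervals in $S_a$ and $S_b$ is an interval in $S_a\times S_b\subseteq S_{a+b}$, where degrees and lengths add.
The last assertion now follows from Theorem \ref{thm:dyer}.
\end{proof}

\section{Lower Bounds}
\subsection{Double Cosets as Products}
\begin{lemma}
\label{lem:product}
Let $C=W_IwW_J$ have minimal element $w$, and suppose that its contingency table consists of $0$'s and $1$'s.
Then $(x,y)\mapsto xwy$ is an isomorphism of posets $W_I\times W_J\to C$.
\end{lemma}
\begin{proof}
The group $W_I\cap wW_Jw^{-1}$ permutes the values within each cell, so it is trivial.
Thus the map is a bijection, and $\ell(xwy)=\ell(x)+\ell(w)+\ell(y)$ for all $x$ and $y$.
It preserves order by the subword property.
Conversely, suppose that $xwy\leq x'wy'$.
The subword property gives $xwy=x''w''y''$ with $x''\leq x'$, $w''\leq w$, and $y''\leq y'$.
Then $w''\in C$, so $w''=w$.
Injectivity gives $x=x''\leq x'$ and $y=y''\leq y'$.
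\end{proof}
\begin{example}
The $2\times2$ table of $1$'s gives the interval $[1324,4231]$, which is Boolean of rank $4$.
\end{example}
When $b=2$ and $n$ is a power of $2$, the next proposition gives the hypercube of \cite{ellenberg}.
The general case is the same construction in base $b$, and we claim no novelty for it.
\begin{proposition}
\label{prop:power}
For $n\geq b\geq2$, the group $S_n$ contains an interval isomorphic to $(S_b)^F$, where
\[F\geq\frac nb\pq{\frac{\log n}{\log b}-3}.\]
\end{proposition}
\begin{proof}
We show by induction that $F(n)=\sum_{j\geq1}b^{j-1}\lfloor n/b^j\rfloor$ factors can be obtained.
This is trivial for $n<b$.
Otherwise, let $m=\lfloor n/b\rfloor$.
The $m\times b$ table of $1$'s gives an interval in $S_{mb}\subseteq S_n$ isomorphic to $(S_b)^m\times(S_m)^b$.
Applying the inductive hypothesis in each copy of $S_m$ gives $m+bF(m)=F(n)$ factors.
If $l=\lfloor\log n/\log b\rfloor$, then $F(n)\geq ln/b-\sum_{j=1}^lb^{j-1}\geq(l-2)n/b$.
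\end{proof}

\subsection{Self-Dual Intervals}
\begin{proof}[Proof of the lower bound in Theorem \ref{thm:dual}]
Let $b=2k$ be the largest even integer not exceeding $\log n/(4\log\log n)$.
Then $i_b\leq b^{2b}\leq\sqrt n$.
To bound $i_b$ from below, suppose that $u\in S_b$ preserves $[k]$ and that $v\in S_b$ maps $[k]$ to its complement.
If $i$ and $j$ are both at most $k$ or both greater than $k$, then $N_v(i,j)$ takes the least possible value $\max(0,i+j-b)$.
Otherwise, $N_u(i,j)$ takes the greatest possible value $\min(i,j)$.
Thus $u\leq v$, and $i_b\geq k!^4\geq(b/2e)^{2b}$.

Let $F$ be as in Proposition \ref{prop:power}, and let $t=\lfloor F/2\rfloor$.
There are $i_b^t$ sequences of $t$ intervals in $S_b$.
Up to reordering, they fall into at most $(t+1)^{i_b}$ classes.
Choose a largest class, and let $P$ be the product of the intervals in any of its sequences.

Now put one sequence from this class in the first $t$ factors of $(S_b)^F$.
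Take a second sequence from the class, multiply each of its intervals by $w_0$, and put it in the next $t$ factors.
If a factor remains, put $[\id,\id]$ there.
This produces at least $i_b^{2t}/(t+1)^{2i_b}$ distinct intervals in $S_n$.
All of them are isomorphic to the product of $P$ and its dual, which is self-dual.
Since $\log b\sim\log\log n$, the logarithm of their number is at least
\[2n\pq{\frac{\log n}{\log b}-4}\big(\log b-\log(2e)\big)-O(\sqrt n\log n)=2n\log n-\big(2\log(2e)+o(1)\big)\frac{n\log n}{\log\log n}.\]
The bound follows because $2\log(2e)<4$ and $n!\leq n^n$.
\end{proof}

\subsection{Smooth Intervals}
The first half of the next proof parallels Arratia's proof that Stanley--Wilf limits exist \cite{arratia}.
\begin{proposition}
\label{prop:sigma}
The limit $\sigma=\lim\log s_n/(n\log n)$ exists, and $\sigma>1.29$.
\end{proposition}
\begin{proof}
Propositions \ref{prop:smooth} and \ref{prop:power} give $s_n\geq s_b^F$.
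Thus, for every $b\geq2$,
\[\liminf_{n\to\infty}\frac{\log s_n}{n\log n}\geq\frac{\log s_b}{b\log b}.\]
So the limit exists, and equals the supremum of the right hand side.

Call an interval $[x,x']$ in $S_a$ \textit{connected} if $x^{-1}([j])\neq x'^{-1}([j])$ for $0<j<a$.
The groups $S_1$, $S_2$, and $S_3$ have $1$, $1$, and $7$ connected intervals, all of them smooth.
(In $S_3$, these are the five intervals of rank at least $2$, together with $[132,312]$ and $[213,231]$.)
Consider sequences of pairs $(A_i,Q_i)$, where $A_i$ is a nonempty subset of $[3]$ and $Q_i$ is a connected interval in $S_{\abs{A_i}}$.
Let $E_m$ count such sequences with $\sum\abs{A_i}=m$.
For $m\geq3$ we have
\[E_m=3E_{m-1}+3E_{m-2}+7E_{m-3},\]
so $E_m\geq4.13^{m-2}$ by induction.

Among these sequences, at least $E_m/(m+1)^3$ agree on how many of the $A_i$ contain each letter $1,2,3$.
Concatenate three of them, after cyclically shifting the letters once in the second and twice in the third.
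We obtain at least $E_m^3/(m+1)^9$ sequences in which every letter lies in exactly $m$ sets.
For each one, form the table whose rows are the indicator vectors of the $A_i$.
By Lemma \ref{lem:product}, the $Q_i$ and any three smooth intervals in $S_m$ determine a smooth interval $[u,v]$ in $S_{3m}$.

These data can be recovered from $[u,v]$.
Indeed, since the $Q_i$ are connected, the equalities $N_u(m,j)=N_v(m,j)$ and $N_u(2m,j)=N_v(2m,j)$ both hold exactly when $j$ is a partial sum of the $\abs{A_i}$.
This determines the row sums, hence the table, and hence the factors.
Therefore
\[\frac{\log s_{3m}}{3m}\geq\frac{\log s_m}{m}+\log4.13-o(1).\]
Summing over powers of $3$ gives $\sigma\geq\log4.13/\log3>1.29$.
\end{proof}

\section{Upper Bounds}
\subsection{Passing to Strips}
A \textit{balanced division} of $[m]$ cuts the positions into $b$ runs of consecutive positions, called \textit{strips}, whose sizes $m_1,\ldots,m_b$ differ by at most one.
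We number the strips from left to right, and let $W_J=S_{m_1}\times\cdots\times S_{m_b}$.
The coset $vW_J$ is recorded by the \textit{word} $\alpha\in[b]^m$ of $v$, where $\alpha_j$ is the strip containing the ball of value $j$.

The word of a uniformly random permutation is a word with independent uniform letters, conditioned on having letter multiplicities $m_1,\ldots,m_b$.
No vector of multiplicities is more likely than this one, and there are at most $(m+1)^b$ such vectors.
Thus, for any set $\mathcal E$ of words,
\begin{equation}
\label{eq:iid}
\Pr(\text{the word of $v$ lies in }\mathcal E)\leq(m+1)^b\Pr(\text{a word with independent uniform letters lies in }\mathcal E).
\end{equation}
The following lemma is due to Deodhar \cite{deodhar}.
\begin{lemma}
\label{lem:deodhar}
Let $z$ be the minimal element of a coset $zW_J$ that contains some $v\geq u$.
Then there exists $y\in W_J$ such that, for all $x\in W_J$, we have $zx\geq u$ if and only if $x\geq y$.
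\end{lemma}
\begin{proof}
If $z=\id$, then $u\in W_J$ and we take $y=u$.
Otherwise, choose an adjacent transposition $\tau$ with $\tau z<z$.
Then $\tau z$ is minimal in its coset, and $\tau zx<zx$ for all $x\in W_J$.
By (\ref{eq:lift}), $zx\geq u$ if and only if $\tau zx\geq\min(u,\tau u)$.
Now induct on $\ell(z)$.
\end{proof}
\begin{definition}
A class $\mathcal P$ of intervals in symmetric groups is \textit{upper-closed} if it contains every interval isomorphic to an upper subinterval of one of its members.
Let
\[M_{\mathcal P}(m)=\max_{u\in S_m}\frac{\#\{v\geq u:[u,v]\in\mathcal P\}}{m!}.\]
A coset is \textit{viable} for $u$ if it contains some $v\geq u$ with $[u,v]\in\mathcal P$.
\end{definition}
\begin{lemma}
\label{lem:recursion}
Let $\mathcal P$ be upper-closed, let $2\leq b\leq\sqrt n$, and let $\gamma>0$.
Suppose that for each integer $m$ with $\sqrt n\leq m\leq n$ there is a balanced division of $[m]$ into $b$ strips such that, for every $u\in S_m$, the proportion of viable cosets is at most $e^{-\gamma m}$.
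Then
\[M_{\mathcal P}(n)\leq\exp\pq{-\gamma n\left\lfloor\frac{\log n}{2\log b}\right\rfloor}.\]
\end{lemma}
\begin{proof}
Fix $u\in S_m$ and a viable coset $zW_J$, and let $y=(y_1,\ldots,y_b)$ be given by Lemma \ref{lem:deodhar}.
Suppose that $[u,zx]\in\mathcal P$, where $x=(x_1,\ldots,x_b)$.
Replacing $x_i$ by $y_i$ gives an element of $[u,zx]$, and the upper subinterval above this element is isomorphic to $[y_i,x_i]$.
So $[y_i,x_i]\in\mathcal P$ for every $i$.
Since $y$ does not depend on $x$, we obtain
\[M_{\mathcal P}(m)\leq e^{-\gamma m}M_{\mathcal P}(m_1)\cdots M_{\mathcal P}(m_b).\]
Apply this repeatedly, starting from $m=n$.
After $j$ rounds, the sizes are $\lfloor n/b^j\rfloor$ or $\lceil n/b^j\rceil$, and they sum to $n$.
We can therefore perform $\lfloor\log n/(2\log b)\rfloor$ rounds, and each contributes a factor of $e^{-\gamma n}$.
\end{proof}

\subsection{Forbidden Subintervals}
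\begin{proof}[Proof of Theorem \ref{thm:avoid}]
Let $\pi\in S_k$ be the maximal element of $Q$.
Let $\mathcal P$ be the class of intervals with no upper subinterval isomorphic to $Q$, which is upper-closed.
Take a balanced division of $[m]$ into $b=2k+2$ strips, and fix $u\in S_m$ with word $\beta$.
For $v\geq u$, the function $h=N_u-N_v$ is nonnegative and satisfies
\[h(i,j)-h(i,j-1)=\mathbf 1\big(u^{-1}(j)\leq i\big)-\mathbf 1\big(v^{-1}(j)\leq i\big).\]
Consider a window of $6k$ consecutive values, consisting of $k$ low values, $4k$ middle values, and $k$ high values.
We specify $5k$ letters of the word $\alpha$ of $v$ in this window, according to two cases.
\begin{enumerate}
    \item Suppose that at least $2k$ middle letters of $\beta$ are at most $k+1$.
    Let every middle letter of $\alpha$ be $b$, and let its $t$th high letter be $k+1+\pi^{-1}(t)$.
    For $i$ in strips $k+2,\ldots,2k+1$, the function $h(i,\cdot)$ rises by at least $2k$ across the middle values.
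    So $h(i,j)\geq k$ for all high values $j$.
    \item Otherwise, at least $2k$ middle letters of $\beta$ are at least $k+2$.
    Let every middle letter of $\alpha$ be $1$, and let its $t$th low letter be $1+\pi^{-1}(t)$.
    For $i$ in strips $2,\ldots,k+1$, the function $h(i,\cdot)$ falls by at least $2k$ across the middle values.
    So $h(i,j)\geq k$ for all low values $j$.
\end{enumerate}
In either case, $k$ consecutive values of $v$ form the pattern $\pi$, and $h\geq k$ on the rectangle that their balls span.
Rearranging these values changes $N_v$ only on this rectangle, and by at most $k$.
So every rearrangement is at least $u$.
The rearrangements form a one-sided parabolic coset isomorphic to $S_k$, in which $v$ corresponds to $\pi$.
Thus $[u,v]\notin\mathcal P$.

It follows that the word of a viable coset avoids the specified letters in each of $\lfloor m/(6k)\rfloor$ disjoint windows.
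By (\ref{eq:iid}), the proportion of viable cosets is at most $(m+1)^b(1-b^{-5k})^{\lfloor m/(6k)\rfloor}$.
For large $m$ this is at most $e^{-\gamma m}$, where $\gamma>0$ depends only on $k$.
Lemma \ref{lem:recursion} finishes the proof.
\end{proof}
\begin{corollary}
\label{cor:points}
There exists $\delta>0$ such that, for large $n$, each $u\in S_n$ is a smooth point of at most $n!^{1-\delta}$ Schubert varieties $X_v$.
\end{corollary}
\begin{proof}
The singular locus of $X_v$ is a union of Schubert varieties.
So if $X_v$ is smooth at $u$, then it is smooth at every $y\in[u,v]$, and $y$ has out-degree $\ell(v)-\ell(y)$ as in the proof of Proposition \ref{prop:smooth}.
Then $[y,v]$ is not isomorphic to $Q=[1324,3412]$, which has rank $3$ and four atoms.
Now apply Theorem \ref{thm:avoid}.
\end{proof}
If $[u,v]$ is smooth, then $X_v$ is smooth at $u$.
Hence $s_n\leq n!^{2-\delta}$ for large $n$.
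Together with Proposition \ref{prop:sigma}, this proves Theorem \ref{thm:smooth}.

\subsection{Rank-Symmetric Intervals}
\begin{proof}[Proof of Theorem \ref{thm:rank}]
The first statement follows from $d_n\leq r_n\leq n!^2$.
For the second, let $[u,v]$ be a uniformly random interval, and let $\Delta$ be its number of atoms minus its number of coatoms.
It suffices to show that $\Pr(\Delta=0)=O(1/\sqrt n)$.

Group the positions into $\lfloor n/4\rfloor$ runs of four, called quartets.
Condition on the sets of values that $u$ and $v$ take on each quartet, and on their values at any leftover positions.
The requirement $N_u\geq N_v$ splits into one requirement for each quartet.
So the arrangements in different quartets are independent, and each is uniform among those allowed.
Sorting $v$ into decreasing order on a quartet preserves $u\leq v$.
By (\ref{eq:lift}), every arrangement of $u$ on that quartet is then allowed.

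Call a quartet \textit{special} if $v$ has pattern $4321$ on it and $u$ has pattern $1234$ or $1324$.
Each quartet is special with probability at least $2/24^2$.
By Chebyshev's inequality, there are at least $n/2000$ special quartets with probability $1-O(1/n)$.
Now condition on the set of special quartets and on the arrangements in all other quartets.
The remaining choices between $1234$ and $1324$ are independent and fair.

We claim that changing one pattern from $1234$ to $1324$ strictly increases $\Delta$.
The change replaces $u$ by $u\tau>u$, so it creates no new coatoms.
Let $x<z$ be the two values that are swapped.
The atoms of $[u,v]$ are the elements $tu\leq v$, where $t$ exchanges the values of two balls that are in increasing order and span a rectangle with no other ball inside.
If $t\neq(x\;z)$, then its rectangle is still empty in $u\tau$.
Indeed, a ball can newly come between the two in position only if $t=(q\;x)$ with $q<x$ or $t=(z\;q)$ with $q>z$, and then the new ball does not come between them in value.
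Moreover, $tu\tau\leq v$ by (\ref{eq:lift}), because $v\tau<v$.
So at most one atom is lost.
The pairs $\{1,3\}$ and $\{2,4\}$ in the pattern $1324$ give two new atoms, which proves the claim.

The choices with $\Delta=0$ therefore form an antichain in a Boolean lattice of rank at least $n/2000$.
By Sperner's theorem, they have probability $O(1/\sqrt n)$.
\end{proof}

\section{Rigidity of Isomorphisms}
This section proves the upper bound in Theorem \ref{thm:dual}.
For $g\in S_n$, let $\mathcal P_g$ be the class of intervals isomorphic to $[x,g]$ for some $x\leq g$.
This class is upper-closed, and we will apply Lemma \ref{lem:recursion} to it.

\subsection{Admissible Inversions}
An \textit{inversion} of $v$ is a pair $f$ of balls, one of which is above and to the left of the other.
A ball is \textit{inside} $f$ if it lies strictly between these two balls in both position and value.
The \textit{inversion graph} of a set of balls has those balls as vertices and the inversions among them as edges.

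Let $v_f$ be obtained from $v$ by exchanging the two values of $f$.
If $f$ has positions $i<i'$ and values $j'>j$, then $N_{v_f}-N_v$ is the indicator function of $[i,i')\times[j,j')$, which we call the \textit{rectangle} of $f$.
Thus $v_f\leq v_{f'}$ if and only if the rectangle of $f$ contains that of $f'$.
\begin{definition}
An inversion $f$ of $v$ is \textit{admissible} for $[u,v]$ if $v_f\geq u$, or equivalently, if $N_u-N_v$ is positive on its rectangle.
\end{definition}
An inversion whose rectangle is contained in an admissible one is also admissible.
Suppose that $[u,v]\cong[x,g]$, and use Theorem \ref{thm:dyer} to choose an isomorphism $\varphi$ of directed Bruhat graphs.
The neighbors of $v$ are the elements $v_f$ with $f$ admissible.
So $\varphi$ induces a bijection $f\mapsto\varphi(f)$ between admissible inversions, which preserves containment of rectangles.
\begin{lemma}
\label{lem:rigid}
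Let $f$ be admissible.
There is a bijection $p\mapsto p'$ from the balls inside $f$ to the balls inside $\varphi(f)$ that is an isomorphism of inversion graphs.
If $\{p,q\}$ is an inversion of balls inside $f$, then $\varphi(\{p,q\})=\{p',q'\}$.
\end{lemma}
\begin{proof}
A \textit{triangle} will mean the three inversions among three balls, all admissible.
We first show that $\varphi$ maps triangles to triangles.
All six rearrangements of the three values of a triangle lie in $[u,v]$, because the lowest one is obtained by undoing the outer inversion.
Let $w$ be one that differs from $v$ by a $3$-cycle.
The three inversions give three common neighbors of $v$ and $w$, and their images are three common neighbors of $g$ and $\varphi(w)$.
A product of two disjoint transpositions has only two factorizations into two transpositions.
So $g^{-1}\varphi(w)$ is a $3$-cycle, and the images form a triangle.

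Write $f=\{o_1,o_2\}$.
For $p$ inside $f$, the triangle on $o_1,p,o_2$ maps to a triangle containing $\varphi(f)$.
Let $p'$ be its third ball.
Since containment of rectangles is preserved, $p'$ is inside $\varphi(f)$.
The same construction for $\varphi^{-1}$ gives the inverse map.

Now let $\{p,q\}$ be an inversion inside $f$, and consider the image of the triangle on $o_1,p,q$.
One side joins $p'$ to a ball of $\varphi(f)$, and another joins $q'$ to a ball of $\varphi(f)$.
So the third side $\varphi(\{p,q\})$ is $\{p',q'\}$.
By symmetry, non-inversions are preserved as well.
\end{proof}

\subsection{Levels}
Let $n$ be large, and set
\[\lambda=\log\log n,\qquad K=\lceil\lambda\rceil,\qquad L=\lceil4\lambda/\log\lambda\rceil,\qquad b=K^{L+5},\qquad D=8K^3.\]
Then $L\log K=O(K)$, and both $b$ and $(K/2)^{L-14}$ are $(\log n)^{4+o(1)}$.
Fix $g\in S_n$, an integer $m$ with $\sqrt n\leq m\leq n$, and $u\in S_m$.
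All estimates below are uniform in $g$, $m$, and $u$.

The set $[m]$ is the only strip of \textit{level} $0$.
For $k<L+5$, a balanced division of each strip of level $k$ into $K$ parts gives the strips of level $k+1$.
The strips of any one level inside a given strip form a balanced division of it.
Let $v\in S_m$ be uniformly random.
We name its balls by their values, and let $C_k$ be the coset that records the level $k$ strip of each ball.
Within a strip, we list the balls in order of value, and measure distance by \textit{steps} in this list.
\begin{proposition}
\label{prop:window}
For large $n$, the coset $C_{L+5}$ is viable for $u$ and $\mathcal P_g$ with probability at most $\exp(-m/K^{21})$.
\end{proposition}
We say that an event is \textit{very likely} if it fails with probability $\exp(-\Omega(m/K^{20}))$.
Given $C_k$, the words that distribute the balls of the level $k$ strips among the strips of a finer level are independent.
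Applying (\ref{eq:iid}) jointly to all of them costs a factor of at most $(m+1)^b=\exp(O(\log^6n))$.
So, to show that a property of these words is very likely, we may treat all of their letters as independent and uniform.
We will do this without further comment.

The first step is to show that most small inversions are admissible, whatever $u$ is.
\begin{lemma}
\label{lem:free}
For $14\leq k\leq L$ there is a set $Z_k$ of balls, determined by $u$ and $C_k$, with the following properties.
\begin{enumerate}
    \item Suppose that $v\geq u$ and $p\notin Z_k$.
    Then every inversion whose balls lie in the level $k$ strip of $p$, within $D$ steps of $p$, is admissible.
    \item It is very likely that $\abs{Z_k}=O(m/K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $C_{k-14}$.
If this coset has no element that is at least $u$, take $Z_k=\varnothing$.
Otherwise, apply Lemma \ref{lem:deodhar}, and consider one strip of level $k-14$.
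Renumber its positions and values starting from $1$.
Let $x$ be the pattern of $v$ on this strip, and let $y$ be the corresponding component of the element given by the lemma.
Thus $y$ is fixed.
If $v\geq u$, then $x\geq y$, and an inversion in this strip is admissible for $[u,v]$ if and only if it is admissible for $[y,x]$.

The strip contains $B=K^{14}$ strips of level $k$.
Let $\alpha$ be the word of $x$, with letters in $[B]$.
If $i_c$ positions lie to the left of strip $c$, let
\[H_c(j)=N_y(i_c,j)-\#\{j'\leq j:\alpha_{j'}<c\}.\]
Cut the values into \textit{segments} of length $2DB=16K^{17}$, and group these into \textit{slabs} of $K$ consecutive segments.
Put the leftover values in $Z_k$.
Call a letter $c$ \textit{typical} for a slab if the following conditions hold.
\begin{enumerate}
    \item[(i)] We have $B/K<c\leq B-B/K$.
    \item[(ii)] At most $DK^2$ balls of $y$ lie in strip $c$ and have values in the slab.
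    \item[(iii)] The letter $c$ occurs in $\alpha$ between $D$ and $3D$ times in each segment of the slab.
    \item[(iv)] The minima of $H_c$ on any two nonadjacent segments of the slab differ by more than $DK^2$.
\end{enumerate}
For typical $c$, let $j_0$ be the first value at which $H_c$ attains its minimum on the slab, and let $\Sigma_c$ be the segment containing $j_0$.
Put a value $p$ of the slab in $Z_k$ unless $c=\alpha_p$ is typical and the segment of $p$ is neither first nor last in the slab and has distance at least $3$ from $\Sigma_c$.
This rule depends only on the letters of $\alpha$ in the slab.

For the first property, suppose that $x\geq y$, and let $h=N_y-N_x$.
Let $p\notin Z_k$ and $c=\alpha_p$, and let $i$ be a position in strip $c$.
By (ii) and (iii), the difference $h(i,j)-H_c(j)$ varies by at most $\max(DK^2,3DK)=DK^2$ as $j$ ranges over the slab.
If $j$ is in a segment of the slab at distance at least $2$ from $\Sigma_c$, then (iv) gives
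\[h(i,j)\geq h(i,j)-h(i,j_0)\geq H_c(j)-H_c(j_0)-DK^2>0.\]
By (iii), every ball within $D$ steps of $p$ has its value in the segment of $p$ or an adjacent one.
So $h$ is positive on the rectangle of every inversion among these balls.

For the second property, fix a slab.
Conditions (i) and (ii) each fail for at most $2B/K$ letters.
For each $c$, condition (iii) fails with probability $O(K/D)=O(K^{-2})$, by Chebyshev's inequality.
Now let $c$ satisfy (i).
Fix two nonadjacent segments, choose a segment between them, and condition on all letters outside of it.
The difference of the two minima is then a constant minus a binomial random variable with $16K^{17}$ trials and success probability in $[1/K,1-1/K]$.
Its variance is at least $8K^{16}$, so it takes each value with probability $O(K^{-8})$.
Hence (iv) fails with probability $O(K^2\cdot DK^2\cdot K^{-8})=O(1/K)$.

We can now bound the expected number of values of the slab in $Z_k$.
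\begin{itemize}
    \item A typical letter contributes at most $7\cdot3D$ values.
    \item In expectation, $O(B/K)$ letters satisfy (iii) but are not typical. Each contributes at most $3DK$ values.
    \item The number of occurrences of a given letter has second moment $O(D^2K^2)$. By the Cauchy--Schwarz inequality, its expected contribution from the event that (iii) fails is $O(D)$.
\end{itemize}
The total is $O(DB)$, which is a proportion $O(1/K)$ of the slab.
Over all strips of level $k-14$, there are $\Theta(m/K^{18})$ slabs, and their proportions are independent.
By Hoeffding's inequality, the average proportion exceeds its mean by $1/K$ with probability $\exp(-\Omega(m/K^{20}))$.
There are only $O(bK^{18})$ leftover values, so the result follows.
\end{proof}

\subsection{Anchors}
Let $14\leq k\leq L$.
In each strip of level $k$, group the balls in order of value into \textit{blocks} of $K^2$ balls, ignoring any remainder.
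The blocks of level $k$ are determined by $C_k$.
The \textit{digit} of a ball at level $k$ is the element of $[K]$ that says which part of its level $k$ strip contains it.
\begin{definition}\
\begin{enumerate}
    \item A block is \textit{regular} if each digit occurs in it between $K/2$ and $2K$ times.
    \item A ball is \textit{good} at level $k$ if it is not in $Z_k$, its digit lies in $\{3,\ldots,K-2\}$, and its block and the $7K$ blocks on each side of it exist and are regular.
    \item The \textit{anchor} $f_X$ of a block $X$ is the inversion formed by the lowest ball of digit $2$ in the second block above $X$ and the lowest ball of digit $K-1$ in the second block below $X$, provided that both balls exist.
\end{enumerate}
\end{definition}
\begin{lemma}
\label{lem:good}
At each level $14\leq k\leq L$, it is very likely that all but $O(m/K)$ balls are good and that all but $o(m/K^2)$ blocks have anchors.
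\end{lemma}
\begin{proof}
Condition on $C_k$.
By the Chernoff bound, each block is irregular with probability at most $2Ke^{-K/8}=o(K^{-2})$, independently.
By Hoeffding's inequality, there are at most $m/K^4$ irregular blocks except with probability $\exp(-\Omega(m/K^6))$.
Each irregular block affects $O(K^3)$ balls and at most two anchors.
The ends of the strips affect $O(bK^3)$ balls and $O(b)$ anchors.
The four excluded digits account for $O(m/K)$ balls, and Lemma \ref{lem:free} bounds $Z_k$.
\end{proof}
The next lemma says that the image of one anchor nearly determines the images of the anchors that cross it.
It rests on the observation behind the pin sequences of \cite{brignall}: if a ball forms an inversion with exactly one of two other balls, then it lies between them in position or in value.
\begin{lemma}
\label{lem:step}
For each inversion $f$ of $g$ there is a set $\mathcal N(f)$ of at most $(8D)^2$ inversions of $g$, depending only on $f$ and $g$, with the following property.
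Let $\varphi$ be an isomorphism from the directed Bruhat graph of $[u,v]$ to that of some $[x,g]$.
Let $X$ and $Y$ be blocks of levels $k$ and $k+1$ that share a ball that is good at level $k$, and suppose that $Y$ has an anchor.
Then $f_X$ and $f_Y$ are admissible, and $\varphi(f_Y)\in\mathcal N(\varphi(f_X))$.
\end{lemma}
\begin{proof}
List, in order of value, the balls of $g$ whose positions lie weakly between those of $f$.
Mark the balls that are between $1$ and $2D$ places from the left ball of $f$ in this list.
Do the same with the roles of position and value exchanged.
At most $8D$ balls are marked.
Let $\mathcal N(f)$ be the set of inversions among them.

Let $p$ be the shared ball.
Write $f_X=\{a_1,a_2\}$ and $f_Y=\{z_1,z_2\}$, with the upper ball first.
Choose $o_1$ with digit $1$ in the $7K$th block above $X$, and $o_2$ with digit $K$ in the $7K$th block below $X$.
Both are within $D$ steps of $p$.
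So $\{o_1,o_2\}$ is admissible by Lemma \ref{lem:free}, and it has at most $2D$ balls inside.

In the level $k+1$ strip of $p$, the ball $z_1$ is between $K^2$ and $3K^2$ steps above $p$.
By regularity, this strip has at most $6K<K^2$ balls in $X$ and the two blocks above $X$, and at least $3K^2$ balls in the $6K$ blocks above $X$.
The same holds below $X$.
So the values satisfy
\[o_1>z_1>a_1>a_2>z_2>o_2.\]
From the digits, the order from left to right is $o_1,a_1,z_1,z_2,a_2,o_2$.
Thus $a_1,a_2,z_1,z_2$ are inside $\{o_1,o_2\}$, so both anchors are admissible.
Also, each $z_i$ forms an inversion with exactly one of $a_1$ and $a_2$.

Apply Lemma \ref{lem:rigid} to $\{o_1,o_2\}$.
Then $\varphi(f_X)=\{a_1',a_2'\}$ and $\varphi(f_Y)=\{z_1',z_2'\}$, and each $z_i'$ forms an inversion with exactly one of $a_1'$ and $a_2'$.
So $z_i'$ appears in one of the two lists for $\varphi(f_X)$.
In that list, the balls inside $\varphi(\{o_1,o_2\})$ form a consecutive run of length at most $2D$, which contains $a_1'$, $a_2'$, and $z_i'$.
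Hence $z_i'$ is marked.
\end{proof}
Call the blocks of level $14$ \textit{roots}, and those of level $L$ \textit{leaves}.
A root $X$ \textit{reaches} a leaf $Y$ if there are blocks $X=X_{14},X_{15},\ldots,X_L=Y$, one at each level, such that $X_k$ and $X_{k+1}$ share a ball that is good at level $k$.
This relation is determined by $u$ and $C_L$.
\begin{lemma}
\label{lem:roots}
Suppose that all but $O(m/K)$ balls are good at each level $14\leq k<L$.
Then there is a set $\mathcal R$ of at most $2m/(K^2\log^2n)$ roots that together reach $(1-o(1))m/K^2$ leaves.
\end{lemma}
\begin{proof}
For blocks $X$ and $Y$ of levels $k$ and $k+1$, let $T_k(X,Y)$ be $K^{-2}$ times the number of balls in $X\cap Y$ that are good at level $k$.
The matrix $T_k$ has at most $m/K^2$ rows and columns, its row sums and column sums are at most $1$, and its entries sum to $(1-O(1/K))m/K^2$.
If a row vector has entries in $[0,1]$, then multiplying it by $T_k$ keeps its entries in $[0,1]$ and lowers their sum by $O(m/K^3)$.
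Since $L=o(K)$, the product $T=T_{14}\cdots T_{L-1}$ has column sums at most $1$ and total sum $(1-o(1))m/K^2$.
So $(1-o(1))m/K^2$ leaves have column sum at least $1/2$.

In a chain ending at a given leaf, the strip containing each $X_{k+1}$ is prescribed.
A block containing a good ball is regular, so the entries $T_k(X_k,X_{k+1})$ sum to at most $2/K$ as $X_{k+1}$ ranges over one strip.
Every entry of $T$ is therefore at most $(2/K)^{L-14}=(\log n)^{-4+o(1)}$.
It follows that a leaf with column sum at least $1/2$ is reached by at least $\log^3n$ roots.

Now choose each root independently with probability $1/\log^2n$.
Each of these leaves is missed with probability at most $1/n$, so none is missed with probability at least $1-K^{-2}$.
By Markov's inequality, the chosen set has the required size with probability at least $1/2$.
\end{proof}

\subsection{The Final Estimate}
A permutation of $[a]$ is \textit{simple} if it maps no run of $j$ consecutive positions onto a run of consecutive values, for $1<j<a$.
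We use two known facts.
The proportion of simple permutations tends to $e^{-2}$ as $a\to\infty$ \cite{albert}.
A simple permutation is determined by the isomorphism type of its inversion graph, up to taking inverses and conjugating by $w_0$.
The latter is a consequence of Gallai's theorem that a prime comparability graph has only two transitive orientations \cite{gallai}, applied to the inversion graph and its complement.
\begin{proof}[Proof of Proposition \ref{prop:window}]
For an inversion $f$ of $g$, consider the inversions that are obtained from $f$ by $L-14$ successive applications of $\mathcal N$ and have at most $5K^2$ balls inside.
Let $\mathcal L(f)$ be the set of isomorphism types of inversion graphs of sets of balls inside one of them.
For large $n$,
\[\abs{\mathcal L(f)}\leq(8D)^{2L}2^{5K^2}\leq2^{6K^2}.\]

Condition on a coset $C_L$ that satisfies the hypothesis of Lemma \ref{lem:roots}.
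Fix the set $\mathcal R$.
For each leaf $Y$ reached from $\mathcal R$, fix a root $\rho(Y)\in\mathcal R$ that reaches it.
The \textit{core} of $Y$ is the set of its balls whose level $L$ digit lies in $\{3,\ldots,K-2\}$.
Let $\psi$ be any function from $\mathcal R$ to the inversions of $g$.
Call $Y$ a \textit{witness} against $\psi$ if the following conditions hold.
\begin{enumerate}
    \item Its core has at least $K^2/2$ balls, and they lie in distinct strips of level $L+5$.
    \item The inversion graph of its core is not in $\mathcal L(\psi(\rho(Y)))$.
\end{enumerate}
This depends only on the letters in $[K^5]$ that give the level $L+5$ strips of the balls of $Y$.

The first condition holds with probability $1-O(1/K)$.
Given this condition and the set of balls in the core, the pattern of the core is uniformly random.
It is simple with probability $e^{-2}+o(1)$.
It is simple with inversion graph in $\mathcal L(\psi(\rho(Y)))$ with probability at most $4\cdot2^{6K^2}/\lceil K^2/2\rceil!=o(1)$.
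So each leaf reached from $\mathcal R$ is a witness with probability at least $1/8$, independently.
By Hoeffding's inequality, there are at least $m/(10K^2)$ witnesses except with probability $\exp(-\Omega(m/K^2))$.
The number of functions $\psi$ is at most
\[n^{2\abs{\mathcal R}}\leq\exp\pq{\frac{4m}{K^2\log n}}.\]
Hence it is very likely that there are at least $m/(10K^2)$ witnesses against every $\psi$.

Intersect this event with the events of Lemma \ref{lem:good} for $14\leq k\leq L$.
The intersection is determined by $C_{L+5}$, and for large $n$ it fails with probability at most $\exp(-m/K^{21})$.
We claim that no coset in it is viable.
Otherwise, choose $v$ in the coset with $[u,v]\cong[x,g]$, and choose an isomorphism $\varphi$ of directed Bruhat graphs.
Take $\psi$ with $\psi(X)=\varphi(f_X)$ whenever $X\in\mathcal R$ has an admissible anchor.
Only $o(m/K^2)$ leaves lack anchors, so some witness $Y$ against $\psi$ has one.

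Consider a chain from $\rho(Y)$ to $Y$.
Every block before $Y$ contains a good ball, so it has an anchor too.
By Lemma \ref{lem:step}, the inversion $\varphi(f_Y)$ is obtained from $\psi(\rho(Y))$ by $L-14$ applications of $\mathcal N$.
There are at most $5K^2$ balls inside $f_Y$, and they include the core of $Y$.
By Lemma \ref{lem:rigid}, the inversion graph of the core lies in $\mathcal L(\psi(\rho(Y)))$.
This contradicts the choice of $Y$.
\end{proof}
\begin{proof}[Proof of the upper bound in Theorem \ref{thm:dual}]
By Proposition \ref{prop:window}, we can apply Lemma \ref{lem:recursion} with $\gamma=K^{-21}$.
Since $\log b=(4+o(1))\lambda$, for large $n$ and all $g\in S_n$ we have
\[M_{\mathcal P_g}(n)\leq\exp\pq{-\frac{n\log n}{9\lambda K^{21}}}\leq\exp\pq{-\frac{n\log n}{\lambda^{23}}}.\]
If $[u,v]$ is self-dual, then $[u,v]\cong[w_0v,w_0u]$, so $[u,v]\in\mathcal P_{w_0u}$.
Thus, for each $u$, at most $n!\exp(-n\log n/\lambda^{23})$ choices of $v$ give a self-dual interval.
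Summing over $u$ bounds $d_n$.
All intervals isomorphic to a fixed interval $[x,g]$ lie in $\mathcal P_g$, so the same bound holds for $c_n$.
\end{proof}

\section{Further Directions}
\subsection{The Second-Order Term}
The two bounds in Theorem \ref{thm:dual} differ in the power of $\log\log n$, and we have not tried to optimize the exponent $23$.
For rank-symmetric intervals the gap is much wider, since the proof of Theorem \ref{thm:rank} compares only atoms and coatoms.
We expect the construction in section 3.2 to give the correct order in both cases.
\begin{conjecture}
Both $\log(n!^2/d_n)$ and $\log(n!^2/r_n)$ are $\Theta(n\log n/\log\log n)$.
\end{conjecture}
\subsection{The Smooth Exponent}
We do not know the value of $\sigma$.
The argument of Proposition \ref{prop:sigma} can be run with more than three columns, given the numbers of connected smooth intervals in small symmetric groups.
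Our upper bound is effective, but it is very close to $2$.
It would be interesting to find a sequence of computable upper bounds that converges to $\sigma$.

\end{document}
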